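\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}

\newcommand{\cS}{\mathcal S}
\newcommand{\WWKL}{\mathsf{WWKL}}

\title[The random-or-generic dichotomy in Scott sets]{A priority-free proof of the random-or-generic dichotomy in Scott sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Westrick proved that if $A$ belongs to a Scott set, or to an
$\omega$-model of $\WWKL$, then so does some real that is weakly
2-random or 1-generic relative to $A$. That proof passes through an
intermediate c.e.\ set and rests on two earlier constructions.
We give a short direct proof. The genericity requirements are added
up into one bounded score, and a string is accepted when it beats the
record score by more than the measure that accepting it puts at risk.
No priorities, restraints or permitting are needed.
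\end{abstract}

\maketitle

Friedman and McAllister asked whether each non-computable member of a
Scott set is Turing incomparable with some other member. Ku\v{c}era and
Slaman \cite{ks} gave a positive answer, and Conidis \cite{conidis}
extended it to $\omega$-models of $\WWKL$. These are the Turing ideals
that contain a point of every positive measure class that is $\Pi^0_1$
in one of their members; every Scott set is one. Westrick
\cite{westrick} then found a dichotomy behind these results: over any
member $A$, such an ideal contains a weakly 2-random or a 1-generic
(Theorem \ref{main} below). It yields incomparability with finitely
many sets at once (Corollary \ref{inc}), and shows that the degrees of
the ideal satisfy every $\forall\exists$ sentence about $\leq_T$ that
is true in the Turing degrees.

The proof in \cite{westrick}, the only one we know of, composes two
theorems, both relativized to $A$. The first, due to Hirschfeldt and
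Miller (see \cite[Section 5.3]{niesbook}), says that a Martin-L\"of
random real which is not weakly 2-random computes a non-computable
c.e.\ set. It is proved by building a simple set under a cost function.
The second says that every non-computable c.e.\ set computes a
1-generic. It is proved by permitting, with priorities to settle
conflicts between the requirements. In this note one greedy rule
replaces both constructions, and neither theorem is used.

From Hirschfeldt and Miller we keep the idea of charging each change
the current measure of an open set and collecting these open sets in
a Solovay test. It descends from work of Ku\v{c}era \cite{kucera};
see \cite{niescost} for the general theory. What we add is a way to pay
for the changes, out of the increase of a single bounded function. The
total cost then telescopes, and no requirement needs its own budget or
protection from the others. Two known ideas lie behind this. One is that
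the 1-generics are the points of continuity of the jump (see
\cite{bhk}); our score is essentially the jump read as a real number.
The other is the rule, from Ekeland's variational principle
\cite{ekeland}, of moving only when the gain exceeds the price of the move.

We write $\mu$ for Lebesgue measure on $2^\omega$ and
$\sigma\preceq\tau$ when the binary string $\tau$ extends or equals
$\sigma$. A string \emph{meets} a set of strings $W$ if it has an
initial segment in $W$, and \emph{decides} $W$ if it meets $W$ or has no
extension in $W$. Relative to $A$, a real is \emph{1-generic} if each
$A$-c.e.\ set of strings is decided by one of its initial segments, and
\emph{weakly 2-random} if it lies in no null $\Pi^0_2(A)$ class.
The proof of the dichotomy uses only the following two basic facts about
the class $MLR^A$ of Martin-L\"of randoms relative to $A$.

\begin{thm}[Martin-L\"of; Solovay; see {\cite[Section 3.2]{niesbook}}]\label{basic}
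Let $A\in 2^\omega$.
\begin{enumerate}
\item[(a)] $MLR^A$ contains a $\Pi^0_1(A)$ class of positive measure.
\item[(b)] If $V_0,V_1,\dots$ are uniformly $\Sigma^0_1(A)$ classes with
$\sum_s\mu(V_s)<\infty$, then each $X\in MLR^A$ lies in only finitely
many of them.
\end{enumerate}
\end{thm}

\begin{thm}[Westrick \cite{westrick}]\label{main}
Let $\cS$ be a Scott set or, more generally, an $\omega$-model of
$\WWKL$, and let $A\in\cS$. Then some member of $\cS$ is weakly 2-random
relative to $A$ or 1-generic relative to $A$.
\end{thm}

\begin{proof}
By Theorem \ref{basic}(a) there is $X\in\cS\cap MLR^A$. If $X$ is weakly
2-random relative to $A$, we are done. Otherwise $X\in\bigcap_n U_n$
for some uniformly $\Sigma^0_1(A)$ classes $U_n$ with $\mu(U_n)\to 0$.
We find $G\leq_T X\oplus A$ that is 1-generic relative to $A$; such a $G$
belongs to $\cS$.

Let $W_0,W_1,\dots$ be the standard list of $A$-c.e.\ sets of strings.
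Write $W_{e,s}$ for the finite part of $W_e$, and $U_{n,s}$ for the
clopen part of $U_n$, enumerated in $s$ steps. The \emph{score} of a
string $\tau$ is the $A$-computable rational
\[
v(\tau)=\sum\{2^{-e} : e<|\tau| \text{ and $\tau$ meets } W_{e,|\tau|}\}
\in[0,2).
\]

\emph{Construction.}
Fix a computable list $(n_s,\tau_s)_{s\in\omega}$ in which every pair of
a number and a string occurs infinitely often. We maintain strings
$\sigma_0\preceq\sigma_1\preceq\cdots$, initially all empty, and a
\emph{record} $r$, initially $0$. Stage $s$ is \emph{accepted} if
\[
\sigma_{n_s}\preceq\tau_s
\qquad\text{and}\qquad
v(\tau_s)>r+\mu(U_{n_s,s}).
\]
In that case we reset $r$ to $v(\tau_s)$, and reset $\sigma_m$ to
$\tau_s$ for every $m>n_s$. Otherwise we do nothing. The strings still
form a chain after each stage, and the construction is $A$-computable.
The record never decreases, so it has a limit $r^*\leq 2$.

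\emph{Each $\sigma_n$ has a final value $\gamma_n$, which $X\oplus A$
computes from $n$.}
Let $V_s=U_{n_s,s}$ if stage $s$ is accepted, and $V_s=\emptyset$ if not.
Stage $s$ raises the record by at least $\mu(V_s)$, so
$\sum_s\mu(V_s)\leq 2$. By Theorem \ref{basic}(b), fix $s_0$ such that
$X\notin V_t$ for all $t\geq s_0$. Given $n$, use $X\oplus A$ to find
$s\geq s_0$ with $X\in U_{m,s}$ for all $m<n$. An accepted stage
$t\geq s$ has $X\notin U_{n_t,t}$, and hence $n_t\geq n$. So $\sigma_n$
never changes from stage $s$ on.

\emph{Each $W_e$ is decided by some $\gamma_n$.}
Once stage $s$ has been accepted, every $\sigma_m$ with $m>n_s$ has
score at least $v(\tau_s)$ forever, since it can only be overwritten by
a string that sets a new record. Thus $\liminf_n v(\gamma_n)\geq r^*$.
As $\mu(U_n)\to0$, we can choose $n$ with
\[
v(\gamma_n)+2^{-e}>r^*+\mu(U_n).
\]
Suppose that $\gamma_n$ does not meet $W_e$ but has an extension
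$\rho\in W_e$. A long enough $\tau\succeq\rho$ scores every term that
$\gamma_n$ does, and $2^{-e}$ as well, so $v(\tau)>r^*+\mu(U_n)$.
The pair $(n,\tau)$ is listed at some stage after $\sigma_n$ has reached
its final value. That stage is accepted and lifts the record above
$r^*$, which is impossible.

Taking $W_e$ to be the set of strings of length at least $k$, for each
$k$, shows that the chain $(\gamma_n)$ has unbounded length. So
$G=\bigcup_n\gamma_n$ is a real, $G\leq_T X\oplus A$, and $G$ is
1-generic relative to $A$.
\end{proof}

The construction never consults $X$, so the same $G$ is computable from
$X\oplus A$ for every $X\in MLR^A\cap\bigcap_n U_n$. The theorem of
Hirschfeldt and Miller quoted above comes out as a by-product. Indeed, let
$D$ be the $A$-c.e.\ set of pairs $\langle n,k\rangle$ such that at least
$k$ accepted stages $s$ have $n_s=n$. The search in the proof shows
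that $D\leq_T X\oplus A$. Also $G\leq_T D\oplus A$, because $D$ tells us
when the last accepted stage with $n_s<n$ has passed. Hence
$D\not\leq_T A$.

For completeness we recall how the dichotomy gives Westrick's answer to
the question of Ku\v{c}era and Slaman on simultaneous incomparability.

\begin{cor}[Westrick \cite{westrick}]\label{inc}
Given finitely many non-computable members $A_1,\dots,A_n$ of an
$\omega$-model $\cS$ of $\WWKL$, some member of $\cS$ is Turing
incomparable with all of them.
\end{cor}

\begin{proof}
Let $Z\in\cS$ be given by Theorem \ref{main} for
$A=A_1\oplus\dots\oplus A_n$. In either case $Z\not\leq_T A$, so no $A_i$
computes $Z$. Suppose that $\Phi^Z=A_i$ for a Turing functional $\Phi$.
The class $\{Y:\Phi^Y=A_i\}$ is $\Pi^0_2(A)$, and it is null by Sacks's
theorem that the Turing cone above a non-computable set is null
\cite{sacks}. So $Z$ is not weakly 2-random relative to $A$, and must be
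1-generic relative to $A$. No initial segment of $Z$ lies in the
$A$-c.e.\ set $\{\rho:\exists k\ \Phi^\rho(k){\downarrow}\neq A_i(k)\}$,
so some initial segment $\sigma$ has no extension in that set. We can
then compute $A_i(k)$ by searching for $\rho\succeq\sigma$ with
$\Phi^\rho(k){\downarrow}$, a contradiction.
\end{proof}

The extension of embeddings theorem in \cite{westrick}, and the transfer
of $\forall\exists$ sentences from the Turing degrees to the degrees of
$\cS$, use Theorem \ref{main} only through its statement, so their proofs
apply unchanged. Our argument does not address the question left there
of whether $\forall\exists$ sentences also transfer in the other direction.

\end{document}
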